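\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\B}{\mathcal B}
\newcommand{\calo}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
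\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{McNamara's conjecture and the universality of Mirkovi\'c--Vilonen integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each reduced word for the long element expands the spherical Whittaker function of a $p$-adic group as a sum of integrals indexed by Mirkovi\'c--Vilonen (MV) polytopes. McNamara conjectured that only the crystal $\B(\lam+\rho)$ contributes, and Leslie found a counterexample for $G_2$. We decide the conjecture for every root system, every word and every non-archimedean local field. It holds for $2^{r-1}$ commutation classes in type $A_r$ and for one class in type $B_r$, where it yields a product formula of Tokuyama type. It fails in all other cases.

We then show that MV integrals are universal, already for $\SL_n$ and $\lam=0$. For every affine scheme $X$ of finite type over $\zz$ there is a ray of MV polytopes whose integrals equal $\#X(\calo/\vp^\ell)$, up to an elementary factor. We also disprove Leslie's conjecture on critical resonance.
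\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Tokuyama's formula \cite{Tok} writes a Schur polynomial times a deformed Weyl denominator as a sum over the crystal $\B(\lam+\rho)$. The nonzero weights are products of the factors $1$, $1-q^{-1}$ and $-q^{-1}$. McNamara \cite{McN} explained this geometrically. He cut the integral defining the spherical Whittaker function into pieces indexed by MV polytopes, and for one reduced word in type $A$ he identified the pieces with Tokuyama's terms. His decomposition exists for every Chevalley group and every reduced word of the long element. This raises two questions: which of the pieces vanish, and what are the values of the others?

McNamara conjectured that the pieces outside $\B(\lam+\rho)$ always vanish. Leslie \cite{Les} computed them for one word of $G_2$ and found infinitely many exceptions. He attributed these to \emph{resonance}, conjectured a necessary condition for an exception to occur, and asked for a uniform evaluation of the resonant integrals. As far as we know, the general case has remained open, even in type $A$.

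We determine exactly when McNamara's conjecture holds, and evaluate all the integrals in those cases. We then show that in general the integrals are as complicated as the point counts of arbitrary schemes. In particular, they have no uniform combinatorial evaluation as functions of $q$.

\subsection{Whittaker functions and MV integrals}
Let $F$ be a non-archimedean local field with integers $\calo$, uniformizer $\vp$ and residue field $\ff_q$. Let $\psi$ be a character of $F$ with conductor $\calo$. Let $G$ be a simply connected Chevalley group with irreducible root system of rank $r$ and $N$ positive roots. Fix $B=TU$ and $K=G(\calo)$, and normalize Haar measures on unipotent groups so that the integral points have volume $1$.

A \emph{long word} is a reduced word $\bi=(i_1,\dots,i_N)$ for the longest Weyl group element $w_\circ$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\be_k=w_{k-1}\al_{i_k}$. Write ${}^wU=wUw^{-1}$, and define $\mu_w(g)$ by $g\in K\vp^{\mu_w(g)}\,{}^wU$. The \emph{Lusztig datum} $\bm\in\zz_{\ge0}^N$ of $u\in U(F)$ is given by
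\[
\mu_{w_k}(u)-\mu_{w_{k-1}}(u)=m_k\be_k^\vee .
\]
Let $C^\bi(\bm)$ be the set of $u$ with Lusztig datum $\bm$, and put $\wt(\bm)=\sum m_k\be_k^\vee$. Lusztig data also index MV polytopes \cite{Kam}, and each highest-weight crystal of the dual group is a finite set of them.

Let $\fs_j:U\to\mathbb G_a$ be the coordinate of the simple root $\al_j$. For a dominant coweight $\lam$ put $\lam_j=\la\al_j,\lam\ra$ and $\psi_\lam=\psi(\sum_j\vp^{\lam_j}\fs_j)$. The coweight with all $\lam_j=1$ is $\rho$. With $\hgt$ denoting height, the \emph{MV integral} is
\[
I^\bi_\lam(\bm)=q^{-\hgt\wt(\bm)}\int_{C^\bi(\bm)}\psi_\lam(u)\,du .
\]
The Casselman--Shalika formula \cite{CS} then reads
\begin{equation}\label{eqn: CS}
\sum_{\bm}I^\bi_\lam(\bm)\,\tau^{\lam-\wt(\bm)}=\chi_\lam(\tau)\prod_{\al>0}\bigl(1-q^{-1}\tau^{-\al^\vee}\bigr).
\end{equation}
These are the integrals of \cite{McN,Les} with the monomial in $\tau$ removed. The conventions there differ by transposition, reversal of the word and, in \cite{Les}, the substitution $\lam\mapsto-w_\circ\lam$. McNamara's conjecture, in the form recorded in \cite[\S1.3]{Les}, is
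\begin{equation}\label{eqn: McN}
I^\bi_\lam(\bm)=0\quad\text{for all dominant $\lam$ and all }\bm\notin\B(\lam+\rho).
\end{equation}

\subsection{Main results}
\begin{Def}
The \emph{ladder words} are the following long words, together with those obtained from them by exchanging consecutive commuting letters.
\begin{itemize}
\item In type $A_r$: the word $(1,2,\dots,r)$ followed by a ladder word in the letters $1,\dots,r-1$, or the word $(r,\dots,2,1)$ followed by a ladder word in the letters $2,\dots,r$.
\item In type $B_r$, so that $G=\mathrm{Spin}_{2r+1}$ and $\al_r$ is short: the word
\[
(1,\dots,r,\dots,1)(2,\dots,r,\dots,2)\cdots(r).
\]
\end{itemize}
\end{Def}

On the toric chart attached to $\bi$, the function $\sum_j\fs_j$ is a Laurent polynomial $P$. Its terms are indexed by the $\bi$-trails of Berenstein and Zelevinsky; see Section \ref{Section: potential}.

\begin{Thm}\label{Thm: classification}
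Fix $F$, $G$ and $\bi$. The following are equivalent.
\begin{enumerate}
\item The vanishing \eqref{eqn: McN} holds.
\item The Laurent polynomial $P$ has exactly $N$ terms.
\item The word $\bi$ is a ladder word.
\end{enumerate}
If these conditions hold, every MV integral is given by the product formula \eqref{eqn: product}. If they fail, then for every sufficiently dominant $\lam$ there is an $\bm\notin\B(\lam+\rho)$ with $I^\bi_\lam(\bm)>0$.
\end{Thm}

Thus the conjecture fails for every long word in types $C_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$. Our second theorem shows what the integrals can be for other words.

\begin{Thm}\label{Thm: universality}
Let $X$ be an affine scheme of finite type over $\zz$. There are positive integers $n,a,b$ with the following properties for $G=\SL_n$. All the data are independent of $F$.
\begin{enumerate}
\item There are a long word $\bi$ and a Lusztig datum $\bm$ such that, for every $F$ and every $\ell\ge1$,
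\[
I^\bi_0(\ell\bm)=q^{-a\ell}(1-q^{-1})^b\,\#X(\calo/\vp^\ell).
\]
For $\ell\ge2$ the datum $\ell\bm$ lies outside $\B(\rho)$.
\item There are finitely many long words $\bi_J$, data $\bm_J$ lying inside $\B(\rho)$, and signs such that, for every $F$,
\[
\sum_J\pm I^{\bi_J}_0(\bm_J)=q^{-a}(1-q^{-1})^b\,\#X(\ff_q).
\]
\end{enumerate}
\end{Thm}

For $\lam=0$ the right side of \eqref{eqn: CS} is only the deformed Weyl denominator. Nevertheless, the Poincar\'e series $\sum_{\ell\ge1}\#X(\calo/\vp^\ell)t^\ell$ of every such $X$ occurs, after rescaling, along a ray in one of its expansions.

\begin{Cor}\label{Cor: consequences}
In type $A$, with $\lam=0$, the following hold.
\begin{enumerate}
\item There is a datum in $\B(\rho)$ whose MV integrals over the fields $\qq_p$ are not given by finitely many rational functions of $p$.
\item For each prime $p$ there are $\bi,\bm$ such that $I^\bi_0(\ell\bm)\ne0$ exactly when $\ell\le\val_F(p)$. So the support of \eqref{eqn: CS} is not determined by $q$.
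\item For fixed $F$, it is NP-hard to decide whether $I^\bi_0(\bm)\neq0$.
\end{enumerate}
\end{Cor}

The key step is Theorem \ref{Thm: gluing}. It says that the volume of an intersection of $d$ cells of $\SL_k$, attached to $d$ \emph{different} long words, is a single MV integral of $\SL_{dk}$, up to a power of $q$.

Finally, Leslie conjectured that a datum outside $\B(\lam+\rho)$ with nonzero integral is critically resonant \cite[Conjecture 8.2]{Les}. We recall this notion in Section \ref{Section: resonance}.

\begin{Thm}\label{Thm: critical}
This conjecture is false for $\SL_5$, over every $F$.
\end{Thm}

\begin{Rem}
Several ingredients have precedents. In type $A$, the equivalence of (2) and (3) in Theorem \ref{Thm: classification} amounts to the classification of simplicial string cones in \cite{CKLP}; see \cite{CFL} for related results in types $B$ and $C$. For the Gelfand--Tsetlin word, \eqref{eqn: product} is due to McNamara \cite[Theorem 8.4]{McN}. In type $B_r$ it is a formula for symplectic characters, of the kind obtained by other methods in \cite{HK,FZ}. The action used in Section \ref{Section: other words} comes from geometric crystals \cite{BK}, and another algorithm for the terms of $P$ is given in \cite{KKN}.

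Theorem \ref{Thm: universality} is in the tradition of \cite{Mnev,BB}, and of the non-elementary $p$-adic integrals in \cite{Hales}. Boege \cite{Boege} has encoded equations by almost-principal minors of symmetric matrices. We use such minors too, but we need exact counts over $\calo/\vp^\ell$, so we give our own encoding.
\end{Rem}

\begin{Rem}
Our theorems concern the individual terms of \eqref{eqn: CS}. They do not exclude Tokuyama-type formulas obtained by regrouping terms, or by other methods as in \cite{FGG,DeF}.
\end{Rem}

\section{Lusztig cells and their coordinates}\label{Section: cells}

Let $\varphi_i:\SL_2\to G$ be the homomorphism attached to $\al_i$, and let $x_i,y_i$ be the upper and lower root subgroups. Put $\bar s_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\bar w_k=\bar s_{i_1}\cdots\bar s_{i_k}$. Conjugating $x_{i_k},y_{i_k}$ by $\bar w_{k-1}$ defines $x_{\be_k},y_{\be_k}$. We call $i_k$ the \emph{letter} of the position $k$. The previous and next positions with the same letter, when they exist, are denoted $k^-$ and $k^+$.

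\subsection{A parametrization}
The following is a closed form of McNamara's Iwasawa algorithm, with the modification of \cite[Algorithm 3.3]{Les}. For variables $t_k$ and $c_k\ne0$ put
\[
\kappa_k=x_{i_k}(t_k-c_k)\,y_{i_k}(1/c_k),\qquad \theta_k=c_k^{\al_{i_k}^\vee}\bar s_{i_k},\qquad\Theta_l=\theta_1\cdots\theta_l .
\]
A computation in $\SL_2$ gives
\begin{equation}\label{eqn: kappa}
\kappa_k=x_{i_k}(t_k)\,\theta_k\,x_{i_k}(c_k)=x_{i_k}(t_k)\,y_{i_k}(-1/c_k)\,\theta_k .
\end{equation}
Set $h_k=\prod_{p<k}c_p^{\la\be_k,\be_p^\vee\ra}$, $z_k=h_kc_k$ and $\tilde z_k=h_kt_k$. By induction on $l$,
\begin{equation}\label{eqn: Theta}
\Theta_l=\Bigl(\prod_{k\le l}c_k^{\be_k^\vee}\Bigr)\bar w_l=\bar w_l\prod_{k\le l}z_k^{-\al_{i_k}^\vee},
\qquad c_l=z_l\prod_{p<l}z_p^{\la\al_{i_l},\al_{i_p}^\vee\ra}.
\end{equation}

For $v\in U$ we have $v\,x_i(t)\in x_i(t+\fs_i(v))\,(U\cap{}^{s_i}U)$. Hence the first expression in \eqref{eqn: kappa} gives, again by induction,
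\begin{equation}\label{eqn: ul}
\kappa_1\cdots\kappa_l\in u_l\,\Theta_l\,U,\qquad u_l=\prod_{k=1}^l x_{\be_k}\bigl(h_k(t_k+a_k)\bigr),
\end{equation}
where $a_k$ depends only on the variables of index less than $k$. Write $u(t,c)=u_N$. Note that $u(t,c)\in u_l\,{}^{w_l}U$ for every $l$.

\begin{Lem}\label{Lem: cells}
\begin{enumerate}
\item If all $\kappa_k$ lie in $K$, then $u(t,c)$ has Lusztig datum $m_k=-\val c_k$.
\item Put $c_k=t_k$ if $|t_k|>1$ and $c_k=1$ otherwise. Let $D(0)=\calo$ and $D(m)=\vp^{-m}\calo^\times$ for $m>0$. Then $t\mapsto u(t,c)$ is a bijection from $\prod D(m_k)$ onto $C^\bi(\bm)$, and
\[
q^{-\hgt\wt(\bm)}\,du=\prod_kq^{-m_k}\,dt_k .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eqn: ul}, $u(t,c)\in K\Theta_l^{-1}\,{}^{w_l}U$, so (1) follows from \eqref{eqn: Theta}. In (2) all $\kappa_k$ lie in $K$, and by \eqref{eqn: ul} the map $F^N\to U(F)$ is a triangular bijection with Jacobian $\prod|h_k|$. Let $\delta$ be half the sum of the positive roots. Then $\sum_{k>p}\be_k=\delta+w_p\delta$, which pairs with $\be_p^\vee$ to $\hgt\be_p^\vee-1$. This gives the formula for the measure.
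\end{proof}

\subsection{The additive character}\label{Section: potential}
Extend $\fs_j$ to $UU^-$ by right $U^-$-invariance, and put $\fs=\sum_j\fs_j$. Let $v_j$ be a lowest-weight vector of weight $-\omega_j$, where $\omega_j$ is the fundamental weight, and let $e_\be$ be the Chevalley root vectors. Then $\fs_j(g)$ is the coefficient of $e_{\al_j}v_j$ in $gv_j$. By the second expression in \eqref{eqn: kappa},
\begin{equation}\label{eqn: gl}
g_l:=\kappa_1\cdots\kappa_l\,\Theta_l^{-1}=\prod_{k=1}^l x_{\be_k}(\tilde z_k)\,y_{\be_k}(-1/z_k).
\end{equation}
By \eqref{eqn: ul}, $g_l\in u_l\,{}^{w_l}U\subset UU^-$, and $\fs_j(u(t,c))=\fs_j(g_N)$.

The \emph{toric chart} is the specialization $t_k=c_k=1/b_k$. On it $\kappa_k=y_{i_k}(b_k)$ and $\tilde z_k=z_k$. By \eqref{eqn: Theta}, the variables $b_1,\dots,b_l$ and $z_1,\dots,z_l$ generate the same group of monomials. On this chart put
\[
P^{(l)}=\fs(g_l),\qquad P_j=\fs_j(g_N),\qquad P=P^{(N)}=\sum_jP_j .
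\]
These are Laurent polynomials with integer coefficients. By \eqref{eqn: gl}, $P_j$ is homogeneous of weight $\al_j$ when $z_k$ has weight $\be_k$. By $T$-equivariance of the chart, the same holds when $b_k$ has weight $-\al_{i_k}$.

\begin{Lem}\label{Lem: truncation}
The function $P^{(l)}$ is a polynomial in $z_l$ with constant term $P^{(l-1)}$, and $P^{(l)}\ne P^{(l-1)}$.
\end{Lem}

\begin{proof}
The first claim holds because $y_{\be_l}$ fixes $v_j$. Suppose that $P^{(l)}=P^{(l-1)}$, and work over $\rr$. Take $z_1=\dots=z_{l-1}=1$ and $z_l=R>0$. Choose $z_{l+1},\dots,z_N>0$ successively so small that $P\le P^{(l-1)}(1,\dots,1)+1$.

The corresponding $u\in U(\rr)$ satisfies $uw_\circ B=y_{i_1}(b_1)\cdots y_{i_N}(b_N)B$ with all $b_k>0$. Lusztig's theorem that $U^-_{>0}B=U_{>0}w_\circ B$ \cite[Theorem 8.7]{Lus} gives $u=x_{i_1}(a_1)\cdots x_{i_N}(a_N)$ for some $a_k>0$. Since $\sum a_k=P$, the element $u$ stays in a compact set as $R\to\infty$. But
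\[
uw_lB=y_{i_1}(1)\cdots y_{i_{l-1}}(1)\,y_{i_l}(1/R)B
\]
converges to a point outside $Uw_lB/B$. This is a contradiction.
\end{proof}

Thus $P^{(l)}$ is the sum of the terms of $P$ that involve only $z_1,\dots,z_l$. The last variable of each term has positive exponent, and every $z_l$ is the last variable of some term.

We use the following known description of the crystal.

\begin{Thm}[{\cite[Theorems 3.8 and 5.8]{BZ}, \cite[Proposition 4.3 and Theorem 4.4]{Les}}]\label{Thm: crystal}
We have $\bm\in\B(\lam+\rho)$ if and only if $\lam_j+\sum_ka_km_k\ge-1$ for every $j$ and every monomial $b_1^{a_1}\cdots b_N^{a_N}$ of $P_j$.
\end{Thm}

Exchanging two consecutive commuting letters only exchanges the corresponding coordinates in these constructions. So all the conditions of Theorem \ref{Thm: classification} depend only on the commutation class of $\bi$.

\begin{Lem}\label{Lem: Levi}
Suppose that $\be_{n+1},\dots,\be_N$ are the positive roots of a standard Levi subgroup $L$, so that they form the root sequence of a long word of $L$. Write $g_N=g_ng_L$. Up to signs of the variables, $g_L$ is the element \eqref{eqn: gl} for that word, and $\fs_j(g_N)=\fs_j(g_n)+\fs_j(g_L)$.
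\end{Lem}

\begin{proof}
The first claim is clear from \eqref{eqn: gl}. For the second, note that $g_n\in U\cdot({}^{w_n}U\cap U^-)$, that $L$ normalizes ${}^{w_n}U\cap U^-$, and that $g_L\in(L\cap U)(L\cap U^-)$.
\end{proof}

\section{MV integrals for ladder words}\label{Section: ladder}

Say that $\bi$ \emph{begins with a ladder} if, for some $n$, the positive roots whose support contains $\be_1$ are exactly $\be_1,\dots,\be_n$, and $\hgt\be_k=k$ for $k\le n$.

\begin{Lem}\label{Lem: ladder}
If $\bi$ begins with a ladder, then $\be_1$ has coefficient $1$ in each of $\be_1,\dots,\be_n$. The possible words $(i_1,\dots,i_n)$ are exactly $(1,\dots,r)$ and $(r,\dots,1)$ in type $A_r$, and $(1,\dots,r,\dots,1)$ in type $B_r$.
\end{Lem}

\begin{proof}
If $\be_k+\be_l$ were a root with $k<l\le n$, it would equal $\be_{k+l}$. But it would lie between $\be_k$ and $\be_l$, since the order is convex. So $\be_1,\dots,\be_n$ are the roots of an abelian nilradical, which proves the first claim. Its dimension $n$ is the height of the highest root.

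In types $A_r$, $B_r$, $C_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$ that height is $r$, $2r-1$, $2r-1$, $2r-3$, $11$, $17$. The abelian nilradicals have dimensions $k(r+1-k)$; $2r-1$; $r(r+1)/2$; $2r-2$ or $r(r-1)/2$; $16$; $27$. The other types have none. This leaves the three listed cases, and each of them is a ladder by inspection.
\end{proof}

Consequently $\bi$ is a ladder word if and only if, after commutations, it begins with a ladder and induces a ladder word on the remaining Levi subgroup. Define
\[
H(s,m)=q^{-m}\int_{D(m)}\psi(\vp^{s+m}t)\,dt=
\begin{cases}1&m=0,\ s\ge0,\\ 1-q^{-1}&m>0,\ s\ge0,\\ -q^{-1}&m>0,\ s=-1,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{Prop}\label{Prop: product}
Let $\bi$ be a ladder word, written as a concatenation of ladders. Put $X_k=z_k$ if $\be_k$ is simple and $X_k=z_k/z_{k-1}$ otherwise, and let $\al_{j(k)}$ be the weight of $X_k$. The monomials of $P$ are $X_1,\dots,X_N$, and
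\begin{equation}\label{eqn: product}
I^\bi_\lam(\bm)=\prod_{k=1}^NH\bigl(\lam_{j(k)}+\val X_k,\ m_k\bigr),
\end{equation}
where $\val X_k$ is computed from $\val c_p=-m_p$. In particular, \eqref{eqn: McN} holds.
\end{Prop}

\begin{proof}
Let $\be_1,\dots,\be_n$ be the first ladder, and expand $g_nv_j$. Each term is a product of operators $e_{\pm\be_k}$ applied to $v_j$, in which $e_{-\be_k}$ acts after $e_{\be_l}$ only if $l>k$.

Every $\be_k$ contains $\be_1$ once, and $v_j$ has lowest weight. So in a nonzero term, the number of raising operators applied so far is always at least the number of lowering operators. We can therefore match each $e_{-\be_k}$ with its own $e_{\be_l}$, where $l>k$. Such a pair raises the height by $l-k\ge1$, and an unmatched $e_{\be_l}$ raises it by $l$.

A term contributing to $\fs_j$ raises the height by exactly $1$. It is thus $e_{\be_1}v_j$ or $e_{-\be_{k-1}}e_{\be_k}v_j$. The latter equals $\pm e_{\be_k-\be_{k-1}}v_j$, because $\be_k+\be_{k-1}$ is not a root. Hence $\fs(g_n)=\tilde z_1+\sum_{k=2}^n\pm\tilde z_k/z_{k-1}$. Lemma \ref{Lem: Levi} and induction on the rank give
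\[
\fs_j(u(t,c))=\sum_{j(k)=j}\pm\, t_k\,X_k/c_k .
\]
Here $X_k/c_k$ is a monomial in $c_1,\dots,c_{k-1}$, and its valuation is constant on the cell. Integrating over $t_N,t_{N-1},\dots,t_1$ in this order gives \eqref{eqn: product}. By Theorem \ref{Thm: crystal}, the product vanishes outside $\B(\lam+\rho)$.
\end{proof}

\section{MV integrals for the other words}\label{Section: other words}

\subsection{A recursion}
Fix a letter $i$ and a variable $a$. Put $\pi_k=1+a\sum_{p\le k,\,i_p=i}b_p$ and $z'_k=z_k\pi_k/\pi_{k-1}$. We claim that
\begin{equation}\label{eqn: flow}
P^{(l)}(z')=P^{(l)}(z)+a\qquad\text{whenever }w_l\al_i<0 .
\end{equation}
By \eqref{eqn: Theta}, the point $z'$ has coordinates $b'_k=b_k/(\pi_{k-1}\pi_k)$ if $i_k=i$, and $b_k'=b_k\pi_k^{-\la\al_{i_k},\al_i^\vee\ra}$ otherwise. Repeated use of the identity
\[
x_i(a)y_i(b)=y_i\bigl(\tfrac b{1+ab}\bigr)(1+ab)^{\al_i^\vee}x_i\bigl(\tfrac a{1+ab}\bigr)
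\]
gives
\[
x_i(a)\,y_{i_1}(b_1)\cdots y_{i_l}(b_l)=y_{i_1}(b'_1)\cdots y_{i_l}(b'_l)\,\pi_l^{\al_i^\vee}x_i(a/\pi_l).
\]
Also $\Theta_l(z')\pi_l^{\al_i^\vee}=\Theta_l(z)$. Hence $x_i(a)g_l(z)\in g_l(z')U^-$ if $w_l\al_i<0$, which proves \eqref{eqn: flow}.

\begin{Lem}\label{Lem: recursion}
Let $i=i_l$. If $l^-$ does not exist, then $P^{(l)}=P^{(l-1)}+1/b_l$. Otherwise put $k=l^-$, $J=\{p\le k:i_p=i\}$ and $\Sigma_p=\sum_{p\le s\le l,\ i_s=i}b_s$. Then $P^{(l)}-P^{(k)}$ is obtained from $P^{(l-1)}-P^{(k)}$ by the substitution
\[
z_p\longmapsto z_p\,\Sigma_{p^+}/\Sigma_p\qquad(p\in J).
\]
\end{Lem}

\begin{proof}
Specialize $a$ so that $\pi_l=0$. Then $z'_l=0$, and $z\mapsto z'$ is the stated substitution on the earlier variables. By \eqref{eqn: flow} and Lemma \ref{Lem: truncation}, $P^{(l)}(z)=P^{(l-1)}(z')-a$. In the first case $a=-1/b_l$. In the second, $a=P^{(k)}(z')-P^{(k)}(z)$ by \eqref{eqn: flow}.
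\end{proof}

\subsection{The first extra term}
Let $\eta$ be a homomorphism from the group of monomials to $\zz$ that is nonnegative on the terms of a Laurent polynomial. The sum of the terms with $\eta=0$ is called an \emph{initial form}. We call an initial form \emph{degenerate} if it equals
\[
Z(1+Y)^d\quad(d\ge2)\qquad\text{or}\qquad Z(1+Y)(1+Y'),
\]
where $Z,Y$, respectively $Z,Y,Y'$, are part of a basis of the group of monomials.

\begin{Prop}\label{Prop: trichotomy}
Suppose that $P^{(l-1)}$ has exactly $l-1$ terms, and let $X_s$ be the term with last variable $z_s$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The position $l^-$ does not exist, and $P^{(l)}-P^{(l-1)}=1/b_l$.
\item[(b)] The position $k=l^-$ exists. Exactly one of $X_{k+1},\dots,X_{l-1}$, say $X_{\sigma(k)}$, contains a variable with letter $i_l$. The only such variable in it is $z_k$, with exponent $-1$. Moreover $P^{(l)}-P^{(l-1)}=X_{\sigma(k)}b_k/b_l$.
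\item[(c)] The polynomial $P^{(l)}$ has more than $l$ terms and has a degenerate initial form.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{Lem: truncation} and induction, each position $s<l$ satisfies (a) or (b). In particular $X_s$ is $z_s$ times a monomial in earlier variables. If $l^-$ does not exist, then (a) holds by Lemma \ref{Lem: recursion}.

Otherwise use the notation of that lemma and put $A=b_k/b_l$. Then $X_1,\dots,X_{l-1},A$ is a basis of the monomials in $z_1,\dots,z_l$. For $k<s<l$ and $p\in J$, let $e_p(s)$ be the exponent of $z_p$ in $X_s$. Put $n_p(s)=e_{p^-}(s)-e_p(s)$, omitting the first term if $p^-$ does not exist. The lemma gives
\begin{equation}\label{eqn: step}
P^{(l)}=\sum_{s\le k}X_s+\sum_{k<s<l}X_s\prod_{p\in J}(\Sigma_p/b_l)^{n_p(s)} .
\end{equation}
Each product is a rational function of $X_1,\dots,X_k,A$. It is the coefficient of the independent variable $X_s$ in a Laurent polynomial, so it is itself a Laurent polynomial. The $\Sigma_p$ with $p\in J$ are pairwise non-associate primes of the Laurent polynomial ring. Hence all $n_p(s)\ge0$, and by Lemma \ref{Lem: truncation} they are not all zero.

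\smallskip\noindent
\textbf{Case 1:} \emph{$n_p(s)=0$ for all $s$ and all $p<k$.} Then $P^{(l)}=\sum_{s<l}X_s(1+A)^{d_s}$, where $d_s=-e_k(s)\geq 0$ for $s>k$ and $d_s=0$ otherwise. If $\sum d_s=1$, then (b) holds. If not, select one $s$ with $d_s\ge2$, or two with $d_s=1$. Let $\eta$ be $0$ on $A$ and on the selected $X_s$, and $1$ on the other $X_s$. The initial form is $X_s(1+A)^{d_s}$ or $(X_s+X_{s'})(1+A)$. So (c) holds.

\smallskip\noindent
\textbf{Case 2:} \emph{for some $s$, the sum $d'=\sum_{p<k}n_p(s)$ is positive.} Fix such an $s$, and put $d=d'+n_k(s)$ and $k'=k^-$. By \eqref{eqn: step} there are more than $l$ terms. For $p\in J$ with $p<k$, property (b) at $p^+$ gives
\[
b_p/b_{p^+}=X_{p^+}/X_{\sigma(p)},\qquad p<\sigma(p)<p^+ .
\]
Put $Y=b_{k'}/b_k=X_k/X_{\sigma(k')}$. Define $\eta$ on the basis as follows:
\begin{itemize}
\item $\eta(A)=-1$ and $\eta(X_s)=d$, while $\eta(X_{s'})$ is large for the other $s'>k$;
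\item $\eta(X_k)=\eta(X_{\sigma(k')})$ is $0$ if $d'=1$, and $1$ if $d'\ge2$;
\item $\eta(X_{p^+})=2$ for $p\in J$ with $p<k'$;
\item $\eta=1$ on the rest of $X_1,\dots,X_k$.
\end{itemize}
Then $\eta(Y)=0$, and $\eta(b_p/b_{p^+})=1$ for $p<k'$ in $J$. So the part of $\Sigma_p/b_l$ with least $\eta$ is $A(1+Y)$ if $p<k$, and $A$ if $p=k$. The initial form of \eqref{eqn: step} is therefore $X_sA^d(1+Y)^{d'}$ if $d'\ge2$, and $(X_sA^d+X_{\sigma(k')})(1+Y)$ if $d'=1$. Again (c) holds.
\end{proof}

\begin{Lem}\label{Lem: integral}
Let $Q$ be a degenerate form in $N$ variables. Then $\int_{(\calo^\times)^N}\psi(\vp^{-2}Q(\epsilon))\,d\epsilon$ equals $q^{-1}(1-q^{-1})^{N-1}$ if $Q=Z(1+Y)^d$, and $q^{-2}(1-q^{-1})^{N-2}$ if $Q=Z(1+Y)(1+Y')$.
\end{Lem}

\begin{proof}
Monomial automorphisms preserve the measure, so we may take $Z,Y,Y'$ as coordinates. In the first case, the integral over $Z$ vanishes unless $Y\equiv-1\pmod\vp$. In the second, the integral over a residue class of $Y$ vanishes unless $Y'\equiv-1$, and symmetrically. On the region that remains, the integrand is $1$.
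\end{proof}

\begin{Prop}\label{Prop: failure}
If $P$ has more than $N$ terms, then for every sufficiently dominant $\lam$ there is an $\bm\notin\B(\lam+\rho)$ with $I^\bi_\lam(\bm)>0$.
\end{Prop}

\begin{proof}
Let $l$ be minimal such that $P^{(l)}$ has more than $l$ terms. Proposition \ref{Prop: trichotomy} gives $\eta$ and a degenerate initial form $Q$. Extend $\eta$ by choosing $\eta(z_{l+1}),\dots,\eta(z_N)$ successively large. By Lemma \ref{Lem: truncation}, $Q$ is then an initial form of $P$.

Put $m_k=2\eta(b_k)+\lam_{i_k}+2$, which is positive if all $\lam_j$ are large. A monomial $b^a$ of $P_j$ satisfies $\sum a_k\al_{i_k}=-\al_j$, and so
\[
\lam_j+\sum_ka_km_k=2\eta(b^a)-2 .
\]
Hence $\bm\notin\B(\lam+\rho)$. Writing $b_k=\vp^{m_k}\epsilon_k$, we also get $\sum_j\vp^{\lam_j}P_j(b)\equiv\vp^{-2}Q(\epsilon)\pmod\calo$. Now apply Lemmas \ref{Lem: cells} and \ref{Lem: integral}.
\end{proof}

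\subsection{Words with $N$ terms}

\begin{Prop}\label{Prop: N terms}
If $P$ has exactly $N$ terms, then $\bi$ is a ladder word.
\end{Prop}

\begin{proof}
Every position satisfies (a) or (b) of Proposition \ref{Prop: trichotomy}. For $k=l^-$, \eqref{eqn: Theta} gives
\begin{equation}\label{eqn: ratio}
b_k/b_l=z_kz_l\prod_{k<p<l}z_p^{\la\al_{i_l},\al_{i_p}^\vee\ra}.
\end{equation}

\emph{Step 1: the terms.} We list the pairs $p<s$ such that $z_p$ occurs in $X_s$. Put $i=i_p$. We cannot have $i_s=i$, by (b) and \eqref{eqn: ratio}.

Nor can $s$ come after the last position $k$ with letter $i$. Indeed, \eqref{eqn: flow} at $N$ and at $k$ shows that $\sum_{s>k}X_s$ is invariant under $z\mapsto z'$. This substitution multiplies each $X_s$ by a function of $a,z_1,\dots,z_k$, and by independence each such function is $1$. The $\pi_p$ with $i_p=i$ are coprime polynomials in $a$, so no variable with letter $i$ occurs in these $X_s$.

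Thus $s$ lies between two consecutive positions with letter $i$. By (b), the pairs are exactly the $N-r$ pairs $(k,\sigma(k))$, each with exponent $-1$.

The weight of $X_s$ is a simple root. So each of the $N-r$ positions $s$ with $\be_s$ not simple is the second entry of some pair. It follows that $\sigma$ is a bijection onto these positions, and
\[
X_{\sigma(k)}=z_{\sigma(k)}/z_k,\qquad \hgt\be_{\sigma(k)}=\hgt\be_k+1 .
\]
Put $k_1=1$ and $k_{a+1}=\sigma(k_a)$, stopping when $k_n$ is the last position with its letter. Then $\hgt\be_{k_a}=a$, and $\be_1$ lies in the support of each $\be_{k_a}$.

\emph{Step 2: moving the chain to the front.} We claim that if $p<k_a$ and $i_p$ is equal or adjacent to $i_{k_a}$ in the Dynkin diagram, then $p\in\{k_1,\dots,k_{a-1}\}$. Use induction on $a$, and let $l=k_a$ with $a\ge2$.

If $l^-$ does not exist, then $z_l/z_{k_{a-1}}=1/b_l$, and \eqref{eqn: Theta} shows that $p=k_{a-1}$. If $k=l^-$ exists, then (b) and \eqref{eqn: ratio} give
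\[
\prod_{k<p<l}z_p^{-\la\al_{i_l},\al_{i_p}^\vee\ra}=z_{\sigma(k)}\,z_{k_{a-1}} .
\]
So the positions between $k$ and $l$ whose letter is adjacent to $i_l$ are $\sigma(k)$ and $k_{a-1}$. The inductive hypothesis for $k_{a-1}$ puts $k$ in the chain, and hence $\sigma(k)$ too. The hypothesis for $k$ covers all $p<k$. This proves the claim.

\emph{Step 3: the chain is a ladder.} By Step 2, after commutations we may assume that $k_a=a$. Since $n$ is the last position with its letter, $w_n\omega_{i_n}=w_\circ\omega_{i_n}=-\omega_j$ for some $j$. Hence $w_n^{-1}$ makes every positive root with $\al_j$ in its support negative, so all these roots lie among $\be_1,\dots,\be_n$. In particular $\al_j=\be_1$, and $\bi$ begins with a ladder.

By Lemma \ref{Lem: Levi}, the polynomial of the word induced on the Levi subgroup has $N-n$ terms. Induction on the rank completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: classification}]
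By Lemma \ref{Lem: truncation}, $P$ has at least $N$ terms. Propositions \ref{Prop: failure}, \ref{Prop: N terms} and \ref{Prop: product} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, as well as the two final assertions.
\end{proof}

\section{Intersections of cells as MV integrals}\label{Section: gluing}

In type $A$ we identify a permutation $w$ with the list $w(1),\dots,w(n)$. A long word is then a sequence of exchanges of neighbours that takes the increasing list to the decreasing one, exchanging each pair once.

Let $n=dk$ with $d\ge2$. Write $(a,j)$ for the index $(a-1)d+j$, where $1\le a\le k$ and $1\le j\le d$. The indices with a given $j$ form the \emph{$j$th block}. Given long words $\bi_1,\dots,\bi_d$ of $\SL_k$, build a long word $\bi$ of $\SL_n$ in three stages.
\begin{enumerate}
\item Pass to the list $w'$ in which the blocks appear in the order $1,\dots,d$, each increasing.
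\item For $j=1,\dots,d$, reverse the $j$th block using $\bi_j$. Call the resulting list $w''$.
\item Pass to the decreasing list.
\end{enumerate}
A pair $(a,j)<(a',j')$ is exchanged in stage 1, 2 or 3 according as $j>j'$, $j=j'$ or $j<j'$. Any reduced words may be used for stages 1 and 3.

\begin{Thm}\label{Thm: gluing}
Let $\bm_1,\dots,\bm_d$ be Lusztig data for $\bi_1,\dots,\bi_d$, all of weight $\nu$. Let $\bm$ be zero in stages 1 and 3, and equal to $(\bm_1,\dots,\bm_d)$ in stage 2. Then
\[
I^\bi_0(\bm)=q^{-d\hgt\nu}\,\vol\bigl(C^{\bi_1}(\bm_1)\cap\dots\cap C^{\bi_d}(\bm_d)\bigr).
\]
\end{Thm}

The idea is to view the Whittaker character as a trace character of a block unipotent group. This was suggested by root exchange for Fourier coefficients \cite{GRS}.

\begin{proof}
Let $U_1,U_2,U_3$ be the subgroups of $U$ generated by the roots of the three stages. Write $u=u_1u_2u_3$, so that $du=du_1\,du_2\,du_3$. The element $u_2=(u^{(1)},\dots,u^{(d)})$ is block diagonal.

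Let $V$ be the group of block upper unitriangular matrices, and put $V^-=V\cap U^-$. Then $U_3=V\cap U$ and $V=U_3V^-$, also on integral points. Define a character of $V$ by
\[
\Psi(x)=\psi\Bigl(\sum_{j<d}\tr x_{j,j+1}\Bigr),
\]
where $x_{j,j'}$ denotes a $k\times k$ block. It is trivial on $V^-$ and agrees with $\psi_0$ on $U_3$. We examine the condition $u\in C^\bi(\bm)$ one stage at a time, using the standard fact that ${}^wU^-\cap K\,{}^wU\subset K$.

\emph{Stage 1.} The data vanish if and only if $\mu_{w'}(u)=0$. Since $u_2u_3\in{}^{w'}U$, this means $u_1\in K$. Assume this from now on. The group $U_2$ contains no simple root subgroup, so $\psi_0(u)=\Psi(u_3)$.

\emph{Stage 2.} For the lists $w$ of this stage we have $V\subset{}^wU$, and so $\mu_w(u)=\mu_w(u_2)$. The condition is therefore $u^{(j)}\in C^{\bi_j}(\bm_j)$ for all $j$. In that case $u_2=\kappa g$, with block diagonal matrices $\kappa\in K$ and $g=(g_1,\dots,g_d)\in\vp^\mu U^-$, where $\mu=(\nu,\dots,\nu)$.

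\emph{Stage 3.} Write $gu_3g^{-1}=vv^-$ with $v\in U_3$ and $v^-\in V^-$. Then $u\in Kv\,\vp^\mu U^-$, so $\mu_{w_\circ}(u)=\mu_{w_\circ}(v)+\mu$. The data vanish if and only if $v\in K$.

The element $g$ normalizes $V$ and $V^-$, and $u_3\mapsto v$ is its action on $V/V^-\cong U_3$. Hence $du_3=q^e\,dv$, where
\[
e=\sum_{\al\text{ a root of }U_3}\la\al,\mu\ra=\binom d2\sum_{a<a'}(\nu_a-\nu_{a'})=d(d-1)\hgt\nu .
\]
Moreover $\Psi(u_3)=\Psi(g^{-1}vg)$. The character
\[
x\longmapsto\Psi(g^{-1}xg)=\psi\Bigl(\sum_{j<d}\tr\bigl(x_{j,j+1}\,g_{j+1}g_j^{-1}\bigr)\Bigr)
\]
is trivial on $V^-$. So it is trivial on $U_3(\calo)$ exactly when it is trivial on $V(\calo)$, that is, when every $g_{j+1}g_j^{-1}$ is integral. Equivalently, every $u^{(j+1)}(u^{(j)})^{-1}$ is integral. The integral over $u_3$ is $q^e$ in this case and $0$ otherwise.

The cells of $\SL_k$ are invariant under left multiplication by integral unitriangular matrices. Integrating over $u_1$ and $u_2$ therefore gives
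\[
\int_{C^\bi(\bm)}\psi_0(u)\,du=q^e\vol\Bigl(\bigcap_jC^{\bi_j}(\bm_j)\Bigr).
\]
Finally, a root of height $h$ in one block has height $dh$ in $\SL_n$, so $\hgt\wt(\bm)=d^2\hgt\nu$.
\end{proof}

\begin{Rem}
For $k=d=2$ we obtain $\bi=(2,1,3,2,1,3)$ and $I_0^\bi(0,\ell,\ell,0,0,0)=q^{-\ell}(1-q^{-1})$ for all $\ell\ge1$. So \eqref{eqn: CS} can be an infinite sum already for $\SL_4$.
\end{Rem}

\section{Universality}\label{Section: universality}

Throughout this section $R=\calo/\vp^\ell$ and $[h]=\{1,\dots,h\}$.

\subsection{Cells that test a minor}
For a unitriangular matrix $u$ and a set $S$ of columns, let $q^{D_S}$ be the largest absolute value of a maximal minor in those columns. If $S$ is an initial segment of the list $w$, then $D_S=-\sum_{a\in S}\mu_w(u)_a$. So the Lusztig datum at the exchange of $a<b$ is
\begin{equation}\label{eqn: minors}
D_{S\cup a}+D_{S\cup b}-D_S-D_{S\cup\{a,b\}},
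\end{equation}
where $S$ is the set of entries that precede both $a$ and $b$ at that moment.

We work in $\SL_{2h}$. An $h\times h$ matrix $M$ over $R$ determines the coset $U(\calo)u_M$, where
\[
u_M=\begin{pmatrix}1&\vp^{-\ell}M\\0&1\end{pmatrix}.
\]
Distinct matrices give distinct cosets, each of volume $1$. Suppose that $S=([h]\setminus I)\cup(h+J)$. The nonzero maximal minors in the columns $S$ are, up to sign, the nonzero minors of all sizes of $\vp^{-\ell}M_{I,J}$. By the Smith normal form, $D_S$ is the length of the image of $M_{I,J}:R^J\to R^I$.

Choose orderings $\mathsf r_1,\dots,\mathsf r_h$ of the rows and $\mathsf c_1,\dots,\mathsf c_h$ of the columns of $M$. Choose a long word that passes through the two lists
\[
\mathsf r_h,\dots,\mathsf r_1,\ h+\mathsf c_1,\dots,h+\mathsf c_h\qquad\text{and}\qquad h+\mathsf c_1,\dots,h+\mathsf c_h,\ \mathsf r_h,\dots,\mathsf r_1 .
\]
For a permutation $\pi$ of $[h]$, let $\bm_\pi$ be $1$ at the exchanges of $\mathsf r_x$ with $h+\mathsf c_{\pi(x)}$, and $0$ elsewhere. Its weight is $(1,\dots,1,-1,\dots,-1)$, of height $h^2$. Let $\Delta_x$ be the minor of $M$ in rows $\mathsf r_1,\dots,\mathsf r_x$ and columns $\mathsf c_1,\dots,\mathsf c_x$.

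\begin{Lem}\label{Lem: Bruhat}
\begin{enumerate}
\item The cell $C(\ell\bm_{\mathrm{id}})$ is the union of the cosets $U(\calo)u_M$ for which all $\Delta_x$ are units.
\item Let $\pi$ be the transposition $(e,e+1)$. Then $u_M\in C(\ell\bm_\pi)$ if and only if $\Delta_e=0$ and all other $\Delta_x$ are units.
\end{enumerate}
\end{Lem}

\begin{proof}
Rearrange $M$ according to the two orderings, and let $d_{x,y}$ be the length of the image of its upper left $x\times y$ corner. Apply \eqref{eqn: minors} to $u_M$. Before the first list is reached, $I$ or $J$ is empty, and the data vanish. At the exchange of $\mathsf r_x$ with $h+\mathsf c_y$ the datum is
\[
d_{x,y}+d_{x-1,y-1}-d_{x-1,y}-d_{x,y-1}.
\]
After the second list, $I$ or $J$ equals $[h]$, and the data vanish if $M$ is invertible. Hence $u_M\in C(\ell\bm_\pi)$ if and only if
\begin{equation}\label{eqn: ranks}
d_{x,y}=\ell\cdot\#\{x'\le x:\pi(x')\le y\}\quad\text{for all }x,y .
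\end{equation}

Now $d_{x,x}=\ell x$ means that $\Delta_x$ is a unit. If $\Delta_{e-1}$ is a unit, then $d_{e,e}=\ell(e-1)$ means that $\Delta_e=0$. So \eqref{eqn: ranks} implies the stated conditions on minors. Conversely, under those conditions Gaussian elimination reduces $M$ to the matrix of $\pi$, using invertible lower triangular matrices on the left and upper triangular ones on the right. These operations preserve the $d_{x,y}$.

In (1) we have found $q^{\ell h^2}(1-q^{-1})^h$ cosets in the cell. By Lemma \ref{Lem: cells} this is the volume of the cell, so there are no others.
\end{proof}

A \emph{test} is a requirement that an almost-principal minor $\det M_{S\cup x,\,S\cup y}$, where $x\ne y$ lie outside $S$, be zero, or that it be a unit. Order the rows as $S,x,y,\dots$ and the columns as $S,y,x,\dots$, in the same way apart from this exchange. Then $\Delta_{|S|+1}$ is the minor being tested, and all the other $\Delta$'s are principal minors up to sign.

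Thus Lemma \ref{Lem: Bruhat} attaches a cell to each test. It contains $u_M$ exactly when $M$ passes the test and certain principal minors, including $\det M$, are units. The word and the datum $\bm_\pi$ do not depend on $F$ or $\ell$.

\subsection{Encoding a scheme}

\begin{Prop}\label{Prop: encoding}
Let $X$ be an affine scheme of finite type over $\zz$. There are $h$ and a finite list of tests with the following properties. The list contains a unit test and all the tests $M_{xy}=0$ with $x>y$. For every $R$, the number of invertible matrices passing all the tests is $|R^\times|^{2h-1}\,\#X(R)$.
\end{Prop}

\begin{proof}
Introduce a variable for each step in the evaluation of the equations of $X$. Then $X$ is defined in variables $\xi_0,\dots,\xi_s$ by $\xi_0=1$ and equations of the forms $\xi_c=\xi_a\xi_b$, $\xi_c=\xi_a\pm\xi_b$ and $\xi_a=0$. Let $\Xi$ be the set of symbols $\pm\xi_0,\dots,\pm\xi_s$, and put $\Omega=\Xi\times\Xi$. Given $\xi_0=1$, each of these equations can be written as
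\begin{equation}\label{eqn: X}
\sum_{(\xi,\xi')\in S}\xi\xi'=0
\end{equation}
for a subset $S\subset\Omega$. For example, $\xi_c=\xi_a\pm\xi_b$ corresponds to $\{(\xi_a,\xi_0),(\mp\xi_b,-\xi_0),(-\xi_c,\xi_0)\}$.

Index the rows and columns by $\sa,\sa'$, the elements of $\Omega$, and $\sbb,\sbb'$, in this order. Thus $h=|\Omega|+4$. Write $f_\omega=M_{\sa\omega}$, $g_\omega=M_{\omega\sbb}$ and $\omega_0=(\xi_0,\xi_0)$. First impose the following tests with $S=\emptyset$.
\begin{enumerate}
\item[(i)] All off-diagonal entries vanish, except possibly $M_{\sa'\sbb'}$ and the entries $f_\omega$, $g_\omega$, $M_{\sa'\omega}$, $M_{\omega\sbb'}$ with $\omega\in\Omega$.
\item[(ii)] The entries $M_{\sa'\sbb'}$, $f_{\omega_0}$, $g_{\omega_0}$ and all $M_{\sa'\omega}$ are units.
\end{enumerate}
An invertible matrix satisfying (i) has units on the diagonal. The diagonal positions and those in (ii) are the $2h-1$ edges of a spanning tree on the set of rows and columns. Every test is invariant under scaling rows and columns by units. So, at the cost of the factor $|R^\times|^{2h-1}$, we may assume that these $2h-1$ entries equal $1$.

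For $x\in\{\sa,\sa'\}$, $y\in\{\sbb,\sbb'\}$ and $S\subset\Omega$ we then have
\[
\det M_{S\cup x,\,S\cup y}=\pm\Bigl(M_{xy}-\sum_{\omega\in S}M_{x\omega}M_{\omega y}\Bigr).
\]
Impose the zero tests with $(x,y)=(\sa',\sbb')$ and $|S|=1$. They say that all $M_{\omega\sbb'}=1$. The other three choices of $(x,y)$ now allow us to impose any equation of the form
\[
\sum_{\omega\in S}f_\omega=0,\qquad\sum_{\omega\in S}g_\omega=0,\qquad\sum_{\omega\in S}f_\omega g_\omega=0 .
\]

Impose $f_{(\xi,\xi')}+f_{(-\xi,\xi'')}=0$ and $g_{(\xi',\xi)}+g_{(\xi'',-\xi)}=0$ for all $\xi,\xi',\xi''\in\Xi$. These say that $f_{(\xi,\xi')}=f(\xi)$ and $g_{(\xi,\xi')}=g(\xi')$ for odd functions $f,g:\Xi\to R$ with $f(\xi_0)=g(\xi_0)=1$. Next impose the equations of the third kind for the sets $\{(\xi,\xi_0),(-\xi_0,\xi)\}$. They say that $f=g$. Finally, impose the equations of the third kind for the sets $S$ in \eqref{eqn: X}. The solutions $f$ are now exactly the points of $X(R)$.
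\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{Thm: universality}]
(1) Intersect the cells of the tests in Proposition \ref{Prop: encoding}. Cells may be repeated, so we may take their number to be any sufficiently large $d$. One of the tests is a unit test, so by Lemma \ref{Lem: Bruhat}(1) the intersection is a union of cosets $U(\calo)u_M$. The principal minors of an invertible triangular matrix are units. Hence the matrices that occur are exactly the invertible ones that pass all the tests. Theorem \ref{Thm: gluing} gives $\bi$ and $\bm$ for $n=2hd$ with
\[
I^\bi_0(\ell\bm)=q^{-d\ell h^2}\bigl(q^\ell(1-q^{-1})\bigr)^{2h-1}\,\#X(R).
\]
So we take $a=dh^2-2h+1$ and $b=2h-1$.

Let $k$ be the first position with $m_k>0$. A term $b^e$ of $P$ with last variable $z_k$ has $\sum e_pm_p=e_km_k\le-1$. By Theorem \ref{Thm: crystal}, $\ell\bm\notin\B(\rho)$ for $\ell\ge2$.

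(2) Take $\ell=1$. For each zero test, consider the cell of Lemma \ref{Lem: Bruhat}(1) in which the row ordering of the test is used for both rows and columns. It requires only that certain principal minors be nonzero, and these include the ones required by the cell of the test. Let $E$ be the intersection of these cells with the cells of the unit tests. It contains the intersection considered in (1).

Within $E$, the complement of the cell of a zero test is the cell of the unit test for the same minor. Apply inclusion--exclusion over the sets $J$ of zero tests. This writes the volume in (1) as a signed sum of volumes of intersections that involve only cells with $\pi=\mathrm{id}$. We may assume that each has $d$ members. Theorem \ref{Thm: gluing} converts this into the required identity.

It remains to show that $\bm_J\in\B(\rho)$. Let $u\in C^{\bi_J}(\bm_J)$, and use the notation of the proof of Theorem \ref{Thm: gluing}. Each $\fs_i(u)$ is either an entry of $u_1$, and so integral, or a diagonal entry of some $g_j^{-1}v_{j,j+1}g_{j+1}$. By Lemma \ref{Lem: Bruhat}(1), this matrix equals $u_M^{-1}Yu_{M'}$ with $Y$ integral. The entries of $u_M^{-1}$ and $u_{M'}$ have valuation at least $-1$. Row $x$ of $u_M^{-1}$ is integral for $x>h$, and column $x$ of $u_{M'}$ is integral for $x\le h$. Therefore $\val\fs_i\ge-1$ on the whole cell.

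This holds over every $F$. Take $F=\qq_p$ with $p$ large. Choose $b_k$ with valuations given by $\bm_J$, so that the terms of least valuation in each $P_i(b)$ do not cancel. By Lemma \ref{Lem: cells}(1), the corresponding point of the toric chart lies in the cell. Hence every monomial of $P$ has valuation at least $-1$, and Theorem \ref{Thm: crystal} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: consequences}]
(1) Let $X$ be the curve $y^2=x^3-x$, and put $a_p=p-\#X(\ff_p)$. It is classical that $|a_p|\le2\sqrt p$ and that $a_p$ is unbounded. Suppose that each summand in Theorem \ref{Thm: universality}(2) were given by finitely many rational functions of $p$. Then so would $a_p$ be. Any of these functions that agrees with $a_p$ infinitely often is bounded at infinity, so $a_p$ would be bounded.

(2) Apply Theorem \ref{Thm: universality}(1) to $\operatorname{Spec}\zz/p\zz$.

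(3) An instance of 3-SAT is encoded over any field by the equations $\xi^2=\xi$ and one cubic equation for each clause. The passage from these equations to $(\bi,\bm)$ takes polynomial time.
\end{proof}

\begin{Rem}
Suppose that a root sequence of $G$ ends with the positive roots of a standard Levi subgroup $L$, and that $\bm$ is supported there. The argument for stage 1 above shows that the MV integrals for $G$ and for $L$ agree. So the identities of Theorem \ref{Thm: universality} also hold in each of the families $B$, $C$ and $D$.
\end{Rem}

\section{Critical resonance}\label{Section: resonance}

We recall the definition in \cite[\S8]{Les}, for data with positive entries. For each $k$, choose a monomial $Y_k$ of $P$ whose last variable is $z_k$, with exponent $1$. Express all the monomials of $P$ in terms of the $Y_k$. Take the finest partition of $\{1,\dots,N\}$ for which each monomial involves only one part. A datum is \emph{critically resonant} if $\val Y_k$ is constant on some part. Only parts with at least two elements count, since otherwise every datum in Leslie's $G_2$ example would qualify.

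\begin{proof}[Proof of Theorem \ref{Thm: critical}]
Take $\bi=(2,1,3,2,4,3,4,1,2,1)$. Lemma \ref{Lem: recursion} gives
\[
P=z_1+\Bigl(\frac{z_2}{z_1}+\frac{z_3}{z_1}+\frac{z_4}{z_2}+\frac{z_4}{z_3}\Bigr)+\frac{z_5}{z_3}+\frac{z_6}{z_4}+\frac{z_6}{z_5}+z_7+z_8+\frac{z_9}{z_8}+z_{10}.
\]
The relations among the twelve monomials are generated by
\[
\frac{z_2}{z_1}\cdot\frac{z_4}{z_2}=\frac{z_3}{z_1}\cdot\frac{z_4}{z_3},\qquad
\frac{z_4}{z_3}\cdot\frac{z_6}{z_4}=\frac{z_5}{z_3}\cdot\frac{z_6}{z_5}.
\]
So for any choice of $Y_4$ and $Y_6$, the only part with more than one element is $\{2,\dots,6\}$.

Let $\lam=\rho$ and $\bm=(1,3,3,1,1,1,1,1,1,1)$. By \eqref{eqn: Theta},
\[
(-\val z_1,\dots,-\val z_{10})=(1,4,4,7,5,6,1,1,0,-1).
\]
In $\vp P$, the four bracketed terms have valuation $-2$ and all other terms are integral. Thus $\bm\notin\B(2\rho)$. The monomials $Y_2=z_2/z_1$ and $Y_5=z_5/z_3$ have different valuations, so $\bm$ is not critically resonant. But the bracket is the degenerate form
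\[
\frac{z_2}{z_1}\Bigl(1+\frac{z_3}{z_2}\Bigr)\Bigl(1+\frac{z_1z_4}{z_2z_3}\Bigr),
\]
and Lemma \ref{Lem: integral} gives $I^\bi_\rho(\bm)=q^{-2}(1-q^{-1})^8\ne0$.
\end{proof}

Two questions are not settled here. One is Leslie's other conjecture \cite[Conjecture 4.6]{Les}, which replaces the character by a simpler expression on cells with zero entries; we have used the exact formula \eqref{eqn: gl} instead. The other is whether \eqref{eqn: CS} has infinitely many nonzero terms for every $\lam$ and every word that is not a ladder word.

\begin{thebibliography}{CKLP19}

\bibitem[BB03]{BB} P.~Belkale and P.~Brosnan, Matroids, motives, and a conjecture of Kontsevich, \emph{Duke Math. J.} 116 (2003), 147--188.

\bibitem[BK00]{BK} A.~Berenstein and D.~Kazhdan, Geometric and unipotent crystals, \emph{Geom. Funct. Anal.}, Special Volume (2000), Part I, 188--236.

\bibitem[Boe21]{Boege} T.~Boege, Incidence geometry in the projective plane via almost-principal minors of symmetric matrices, arXiv:2103.02589.

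\bibitem[BZ01]{BZ} A.~Berenstein and A.~Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, \emph{Invent. Math.} 143 (2001), 77--128.

\bibitem[CFL23]{CFL} Y.~Cho, N.~Fujita and E.~Lee, On combinatorics of string polytopes in types $B$ and $C$, preprint, 2023.

\bibitem[CKLP19]{CKLP} Y.~Cho, Y.~Kim, E.~Lee and K.-D.~Park, On the combinatorics of string polytopes, arXiv:1904.00130.

\bibitem[CS80]{CS} W.~Casselman and J.~Shalika, The unramified principal series of $p$-adic groups II. The Whittaker function, \emph{Compositio Math.} 41 (1980), 207--231.

\bibitem[DeF18]{DeF} M.~DeFranco, On a conjecture about an analogue of Tokuyama's theorem for $G_2$, arXiv:1806.09515.

\bibitem[FGG15]{FGG} H.~Friedlander, L.~Gaudet and P.~E.~Gunnells, Crystal graphs, Tokuyama's theorem, and the Gindikin--Karpelevi\v c formula for $G_2$, \emph{J. Algebraic Combin.} 41 (2015), 1089--1102.

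\bibitem[FZ15]{FZ} S.~Friedberg and L.~Zhang, Eisenstein series on covers of odd orthogonal groups, \emph{Amer. J. Math.} 137 (2015), 953--1011.

\bibitem[GRS11]{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\mathrm{GL}(n)$ to classical groups}, World Scientific, 2011.

\bibitem[Hal94]{Hales} T.~C.~Hales, Hyperelliptic curves and harmonic analysis (why harmonic analysis on reductive $p$-adic groups is not elementary), \emph{Contemp. Math.} 177 (1994), 137--169.

\bibitem[HK02]{HK} A.~M.~Hamel and R.~C.~King, Symplectic shifted tableaux and deformations of Weyl's denominator formula for $\mathrm{sp}(2n)$, \emph{J. Algebraic Combin.} 16 (2002), 269--300.

\bibitem[Kam10]{Kam} J.~Kamnitzer, Mirkovi\'c--Vilonen cycles and polytopes, \emph{Ann. of Math.} 171 (2010), 245--294.

\bibitem[KKN22]{KKN} Y.~Kanakubo, G.~Koshevoy and T.~Nakashima, An algorithm for Berenstein--Kazhdan decoration functions and trails for classical Lie algebras, arXiv:2207.08065.

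\bibitem[Les18]{Les} S.~Leslie, Resonant Mirkovi\'c--Vilonen polytopes and formulas for highest-weight characters, arXiv:1808.10508.

\bibitem[Lus94]{Lus} G.~Lusztig, Total positivity in reductive groups, in \emph{Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[McN11]{McN} P.~J.~McNamara, Metaplectic Whittaker functions and crystal bases, \emph{Duke Math. J.} 156 (2011), 1--31.

\bibitem[Mn\"e88]{Mnev} N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and geometry---Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[Tok88]{Tok} T.~Tokuyama, A generating function of strict Gelfand patterns and some formulas on characters of general linear groups, \emph{J. Math. Soc. Japan} 40 (1988), 671--685.

\end{thebibliography}

\end{document}
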